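# A closed formula for the Levi-Civita connection of the Sinkhorn metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Navas proved that the Sinkhorn divergence is self-dual and that its weak Riemannian metric has a real-analytic Levi-Civita connection on the manifold of positive Sobolev densities. We give a short proof of the full theorem. Solving the Schrödinger system for a marginal, instead of for the potentials, yields the Christoffel symbol in closed form:
$$
C_\mu(u,v)=\Big(p\,K^2q+q\,K^2p-(K+K^{-1})(Kp\cdot Kq)\Big)\mu .
$$
Here $K$ is the self-transport operator of $\mu$, $u=((1-K^2)p)\mu$ and $v=((1-K^2)q)\mu$. The connection exists because the range of $K$ is an algebra. No Sobolev theory for the potentials of two different marginals is needed.

## 1. Statement and background

### Setting

Let $X$ be a compact metric space, $c$ a continuous symmetric cost, $\varepsilon>0$ and $k=e^{-c/\varepsilon}$. For a finite signed measure $m$ write $k[m]=\int k(\cdot,y)\,dm(y)$. We assume that $\int k[m]\,dm>0$ for $m\neq0$. Let $\mathcal M_0$ be the space of signed measures of mass zero.

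For probability measures $\mu,\nu$, let $\mathrm{OT}(\mu,\nu)$ be the minimum of $\int c\,d\pi+\varepsilon\,\mathrm{KL}(\pi\mid\mu\otimes\nu)$ over all couplings $\pi$. We import only one fact about entropic transport, the classical solution of the Schrödinger problem ([9, Section 4], [7, Section 2]).

**Fact.** There are positive continuous functions $a,b$, unique up to $(a,b)\mapsto(\lambda a,b/\lambda)$, such that
$$
a\,k[b\nu]=1,\qquad b\,k[a\mu]=1\qquad\text{on }X. \tag{S}
$$
Moreover $\mathrm{OT}(\mu,\nu)=\varepsilon\int\log a\,d\mu+\varepsilon\int\log b\,d\nu$.

The first potential is $f_{\mu,\nu}=\varepsilon\log a$, defined up to a constant. For $\nu=\mu$, symmetry and uniqueness give exactly one solution with $a=b=:a_\mu$. Put
$$
Jm=a_\mu\,k[a_\mu m],\qquad K\varphi=J(\varphi\mu),\qquad P\varphi=\int\varphi\,d\mu,\qquad R=(1-K^2+P)^{-1}.
$$
The last inverse exists by Lemma 1 below. The **Sinkhorn metric** of [7], where $J$ is called $H_\mu$, is
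$$
g_\mu(w,z)=\int z^\flat\,dw,\qquad z^\flat=\tfrac\varepsilon2\,RJz\qquad(w,z\in\mathcal M_0).
$$
We say that $z\in\mathcal M_0$ **represents** $f\in C(X)$ if $g_\mu(z,w)=\int f\,dw$ for all $w\in\mathcal M_0$.

Let $V_\mu\subset\mathcal M_0$ consist of the measures with bounded density with respect to $\mu$. Write $\partial_{12}$ and $\partial_{123}$ for mixed derivatives in $t_1,t_2,t_3$ at the origin. For $u,v,w\in V_\mu$ define, as in [8],
$$
\begin{aligned}
\Gamma(u,v;w)&=-\tfrac12\,\partial_{123}\,\mathrm{OT}(\mu+t_1u+t_2v,\ \mu+t_3w),\\
\Gamma^*(u,v;w)&=-\tfrac12\,\partial_{123}\,\mathrm{OT}(\mu+t_3w,\ \mu+t_1u+t_2v),\\
\gamma_{u,v}&=-\tfrac12\,\partial_{12}\,f_{\mu,\ \mu+t_1u+t_2v}\ \in C(X)/\mathbb R .
\end{aligned}
$$
The forms $\Gamma,\Gamma^*$ are Eguchi's connection forms of the Sinkhorn divergence $\mathrm{OT}(\mu,\nu)-\frac12\mathrm{OT}(\mu,\mu)-\frac12\mathrm{OT}(\nu,\nu)$, since its last two terms drop out of these derivatives. Throughout,
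$$
p=R\,\frac{du}{d\mu},\qquad q=R\,\frac{dv}{d\mu}.
$$

**Theorem A (arbitrary base measure).**

1. The derivatives above exist, and $\Gamma(u,v;w)=\Gamma^*(u,v;w)=\int\gamma_{u,v}\,dw$. In particular the cubic tensor $\Gamma^*-\Gamma$ vanishes. The form $\Gamma$ is the unique trilinear form on $V_\mu$ that is symmetric in its first pair and satisfies
$$
\partial_wg(u,v)=\Gamma(w,u;v)+\Gamma(w,v;u). \tag{1}
$$
It obeys the Koszul formula $2\Gamma(u,v;w)=\partial_ug(v,w)+\partial_vg(u,w)-\partial_wg(u,v)$.

2. The function $\gamma_{u,v}$ is represented if and only if $Kp\cdot Kq=Jm$ for some signed measure $m$. Its unique representer is then
$$
\big(p\,K^2q+q\,K^2p-K(Kp\cdot Kq)\big)\mu-m . \tag{2}
$$

For the second theorem, let $X$ be a closed connected Riemannian manifold of dimension $d\ge1$. Fix a probability measure $\mu_0$ with smooth positive density and put $Sh=k[h\mu_0]$. The hypothesis of [8] is:

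**(M$_\sigma$)** We have $s,\sigma>d/2$, and $S:H^r\to H^{r+2s}$ is an isomorphism for $0\le r\le\sigma$.

The Matérn kernels on the torus satisfy this for every $\sigma>d/2$, since their Fourier coefficients are proportional to $(\kappa^2+4\pi^2|n|^2)^{-s}$. Let $H^\sigma_+$ be the open cone of positive functions in $H^\sigma$, and put
$$
\Phi(h)=h\,Sh,\qquad U_\sigma=\Big\{h\in H^\sigma_+:\int\Phi(h)\,d\mu_0=1\Big\}.
$$
The **smooth stratum** $\mathcal P^\sigma$ is the set of probability measures $\mu$ such that $a_\mu\mu=h\mu_0$ for some $h\in H^\sigma_+$.

**Theorem B (the stratum).** Assume (M$_\sigma$).

1. $\mathcal P^\sigma$ is the set of probability measures $\rho\mu_0$ with $\rho\in H^\sigma_+$. The set $U_\sigma$ is an analytic hypersurface, and $\Phi$ is an analytic diffeomorphism from it onto the set of these densities. In the chart $\rho$, the form $g$ is an analytic weak Riemannian metric whose flat map is injective and compact.

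2. For $u,v\in T_\mu\mathcal P^\sigma$, the measure
$$
C_\mu(u,v)=\Big(p\,K^2q+q\,K^2p-(K+K^{-1})(Kp\cdot Kq)\Big)\mu \tag{3}
$$
lies in $T_\mu\mathcal P^\sigma$. It is the unique element of $\mathcal M_0$ representing $\gamma_{u,v}$, so $g_\mu(C_\mu(u,v),w)=\Gamma(u,v;w)$ for $w\in V_\mu$. It equals $\frac2\varepsilon\big((K^{-1}-K)(1-P)\gamma_{u,v}\big)\mu$.

3. In the chart $\rho$, the map $(\mu,u,v)\mapsto C_\mu(u,v)$ is analytic, and it is bilinear in $(u,v)$.

4. $\nabla_UV=DV[U]+C(U,V)$ is the unique torsion-free metric connection of $g$ on $\mathcal P^\sigma$.

5. If (M$_{\sigma'}$) holds for some $\sigma'>\sigma$, then the parametrization, metric and connection of $\mathcal P^{\sigma'}$ are the restrictions of those of $\mathcal P^\sigma$. If (M$_\sigma$) holds for all $\sigma>d/2$, then $\bigcap_\sigma\mathcal P^\sigma$ is the Fréchet manifold of smooth positive probability densities, and $\Phi$ is a diffeomorphism onto it from the hypersurface $\bigcap_\sigma U_\sigma$. On this manifold $\nabla$ is the Levi-Civita connection of Ay and Schwachhöfer [1, Theorem 1].

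"Analytic" always means real-analytic. Taking densities with respect to the Riemannian volume, as in [8], changes the chart by a linear isomorphism.

### Previous results and what is new

The metric is due to Lavenant, Luckhardt, Mordant, Schmitzer and Tamanini [7]. Theorem A(1) and Theorem B, apart from formula (3), are due to Navas. They comprise his main result [8, Theorem 5.8], together with his Theorems 3.6 and 5.3 and Proposition 4.14. His is the only proof I know.

Two related results have different conclusions. Ay and Schwachhöfer [1] describe the Levi-Civita connection of a general "regular" metric on smooth densities. Saidi, Gunsilius and Mena [10] construct a Sinkhorn covariant derivative along curves of measures on convex Euclidean domains, using Hadamard differentiability of the metric in a reproducing kernel Hilbert space.

The difficulty in Theorem B is that the metric is weak, so $\gamma_{u,v}$ need not be represented. Navas resolves it by proving that the potentials of two marginals depend analytically on them in Sobolev norms [8, Lemma 5.7]. This takes:

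- a regularity bootstrap for both potentials;
- a Doeblin estimate and a second bootstrap for the linearized two-marginal operator;
- a gauge-fixed implicit function theorem in $H^{\sigma+2s}$.

He combines this with a description of the Sobolev range of the flat map, which takes a further bootstrap [8, Lemma 4.15, Proposition 4.16]. He also imports the spectral theory and the Hessian formula of [7], and the smoothness theorem of Carlier and Laborde [2].

**The new step is formula (3), with the criterion A(2).** It comes from a second-order Taylor expansion of one explicit identity. It replaces all the Sobolev arguments just listed by the observation that a product of two functions in $H^{\sigma+2s}$ lies in $H^{\sigma+2s}$. The same identity gives the smoothness and the Hessian formula, so we do not import them. We use no reproducing kernel Hilbert space and no spectral-gap estimate.

The other ingredients have known sources. The self-duality argument is Eguchi's [4], as in [8]. The variable $a_\mu\mu$ comes from [5, 7], and Lemma 4 condenses Navas's proof of his Theorem 3.6. Inverting the map from potentials to marginals by the Fredholm alternative is the method of [2]. Reading a connection off this map is in the spirit of the link between $c$-exponential maps and Eguchi's connections [12].

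Besides (S), we use these textbook facts:

- the Fredholm alternative and the analytic inverse function theorem in Banach spaces [3];
- Rellich's compactness theorem;
- for $r>d/2$, the space $H^r\subset C(X)$ is a Banach algebra in which positive functions are invertible [11, Chapter 13].

## 2. The operator $K$ and the metric

Fix $\mu$. Let $\mathcal B$ be the Banach algebra of bounded Borel functions with the supremum norm, and let $\mathcal B_0=\ker P$. Identities between functions hold everywhere on $X$.

By (S) and Fubini's theorem,
$$
K1=1,\qquad \int K\varphi\,dm=\int\varphi\,Jm\,d\mu .
$$
Hence $PJm=m(X)$, $PK=KP=P$, and $K$ is self-adjoint on $L^2(\mu)$. There $K\ge0$ by the assumption on $k$, and $K\le1$ by Jensen's inequality. The kernel of $K$ is continuous and strictly positive. By Arzelà–Ascoli, $K:\mathcal B\to C(X)$ is compact, so the next lemma applies to $E=\mathcal B$ and to $E=C(X)$.

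**Lemma 1.** Let $E\ni1$ be a Banach space, continuously embedded in $\mathcal B$, on which $K$ is a compact operator. Then $1-K^2+P$ and $1+K$ are invertible on $E$.

*Proof.* By the Fredholm alternative it suffices to prove injectivity. Suppose either operator annihilates $\varphi$. Applying $P$ gives $P\varphi=0$, and then $K^2\varphi=\varphi$. So $\varphi$ is continuous. Evaluating $K^2\varphi=\varphi$ at a maximum point shows that $\varphi=\max\varphi$ $\mu$-almost everywhere. Thus $\varphi=K^2\varphi$ is constant, and hence zero. ∎

The operator $R$ commutes with $K$, fixes the constants, and inverts $1-K^2$ on $\mathcal B_0$. In particular,
$$
(\xi\mu)^\flat=\tfrac\varepsilon2\,KR\,\xi\qquad(\xi\in\mathcal B_0). \tag{4}
$$

The next lemma is a short form of the gradient theorem [8, Theorem 4.8].

**Lemma 2.** The form $g_\mu$ is symmetric and positive definite on $\mathcal M_0$. A function $f\in C(X)$ is represented if and only if $f=Jm$ for some signed measure $m$. Its unique representer is then $\frac2\varepsilon\big(m-(Kf)\mu\big)$.

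*Proof.* For $z\in\mathcal M_0$, the function $\varphi_z=RJz$ satisfies $\varphi_z=Jz+K^2\varphi_z$. Therefore
$$
\tfrac2\varepsilon\,g_\mu(w,z)=\int Jz\,dw+\big\langle K\varphi_z,\,(1-K^2)\varphi_w\big\rangle_{L^2(\mu)} .
$$
Both terms are symmetric. The first is positive definite, and the second is positive semidefinite because $0\le K\le1$. In particular representers are unique. Testing against $\delta_x-\delta_y$ shows that $z$ represents $f$ exactly when $f-z^\flat$ is constant.

If $f=Jm$, then $z=\frac2\varepsilon(m-(Kf)\mu)$ has mass zero, and $z^\flat=R(1-K^2)f=f-Pf$. Conversely, the range of $J$ contains $1=J\mu$ and every $\varphi_z=J\big(z+(K\varphi_z)\mu\big)$, so it contains every represented function. ∎

## 3. Solving the Schrödinger system for a marginal

For small $\eta,p\in\mathcal B_0$, define $\xi$ by
$$
1+\xi=(1+p)\;K\!\left(\frac{1+\eta}{1+Kp}\right). \tag{5}
$$
By self-adjointness of $K$, the right side has mean $P(1+\eta)=1$. Thus $\xi\in\mathcal B_0$.

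**Lemma 3.** The map $(\eta,p)\mapsto(\eta,\xi)$ is an analytic diffeomorphism between neighbourhoods of $0$ in $\mathcal B_0^2$. For the marginals $(1+\eta)\mu$ and $(1+\xi)\mu$, the system (S) is solved by
$$
a=\frac{a_\mu}{1+Kp},\qquad b=a_\mu\Big/K\!\left(\frac{1+\eta}{1+Kp}\right). \tag{6}
$$
Consequently $a,b\in C(X)$ and the value $\mathrm{OT}$ are analytic functions of $(\eta,\xi)$ near $0$.

*Proof.* The map is analytic, and its linear part is $(\eta,\ K\eta+(1-K^2)p)$. This is invertible by Lemma 1, so the inverse function theorem applies. The second equation of (S) is the definition of $b$. For the first, $b(1+\xi)=a_\mu(1+p)$, and hence $a\,k[b(1+\xi)\mu]=K(1+p)/(1+Kp)=1$. ∎

### The Taylor expansion

Take $\eta=0$, and let $F(\xi)=\varepsilon\log a$ be the version of $f_{\mu,(1+\xi)\mu}$ given by (6). Fix any $p\in\mathcal B_0$ and insert $tp$ into (5) and (6). Since $1/(1+tKp)=1-tKp+t^2(Kp)^2+O(t^3)$, we obtain
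$$
\begin{aligned}
\xi_t&=t\,(1-K^2)p+t^2Q+O(t^3),\qquad Q=K\big((Kp)^2\big)-p\,K^2p\in\mathcal B_0,\\
F(\xi_t)-F(0)&=-\varepsilon\log(1+tKp)=-\varepsilon t\,Kp+\tfrac\varepsilon2t^2(Kp)^2+O(t^3).
\end{aligned}
$$
Write $\xi=(1-K^2)p$ and $u=\xi\mu$. As $p$ ranges over $\mathcal B_0$, so does $\xi$. Comparing coefficients of $t$ and using (4) gives
$$
F'(0)\xi=-\varepsilon Kp=-2(\xi\mu)^\flat . \tag{7}
$$
Comparing coefficients of $t^2$ gives
$$
\tfrac12F''(0)[\xi,\xi]+F'(0)Q=\tfrac\varepsilon2(Kp)^2 .
$$
The first term is $-\gamma_{u,u}$, and the second is $-2(Q\mu)^\flat$ by (7). Polarizing,
$$
\gamma_{u,v}=\Big(\big(p\,K^2q+q\,K^2p-2K(Kp\cdot Kq)\big)\mu\Big)^\flat-\tfrac\varepsilon2\,Kp\cdot Kq . \tag{8}
$$

### Proof of Theorem A

**Part 2.** The first term of (8) has the form $z^\flat$, so it is represented by $z$. Apply Lemma 2 to the second term. This gives both the criterion and formula (2).

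**Part 1.** By Lemma 3, all the derivatives exist, commute, and are multilinear in the directions. So $\Gamma$ is symmetric in its first pair. Since $c$ is symmetric, so is $\mathrm{OT}$, and therefore $\Gamma=\Gamma^*$.

Fix $\nu=(1+\xi)\mu$ with $\xi$ small, and consider the marginals $(\mu+tw,\nu)$. Differentiating the second equation of (S) at $t=0$ gives $\dot b/b=-b\,k[\dot a\mu+aw]$. Integrate this against $\nu$. The first equation of (S) and $w(X)=0$ give $\int(\dot b/b)\,d\nu=-\int(\dot a/a)\,d\mu$. Hence
$$
\frac d{dt}\Big|_{t=0}\mathrm{OT}(\mu+tw,\nu)=\int f_{\mu,\nu}\,dw .
$$
Differentiating twice in $\nu$ gives $\Gamma^*(u,v;w)=\int\gamma_{u,v}\,dw$. Differentiating once and using (7) gives
$$
g_\mu(u,v)=-\tfrac12\,\partial_{12}\,\mathrm{OT}(\mu+t_1u,\ \mu+t_2v).
$$
This identity also holds at the base point $\mu+t_3w$, because $V_{\mu+t_3w}=V_\mu$ for small $t_3$. Its derivative in $t_3$ is
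$$
\partial_wg(u,v)=\Gamma(w,u;v)+\Gamma^*(w,v;u),
$$
which is (1).

Finally, take any trilinear form that is symmetric in its first pair and satisfies (1). Add (1) for $\partial_ug(v,w)$ and $\partial_vg(u,w)$, and subtract it for $\partial_wg(u,v)$. This gives the Koszul formula, and hence uniqueness. ∎

## 4. The smooth stratum

Assume (M$_\sigma$).

**Lemma 4.** The map $\Phi$ is an analytic diffeomorphism of $H^\sigma_+$ onto itself. If $\mu=\rho\mu_0$ is a probability measure with $\rho=\Phi(h)$, $h\in H^\sigma_+$, then
$$
a_\mu=\frac1{Sh},\qquad K\varphi=\frac{S(h\varphi)}{Sh}, \tag{9}
$$
and $K:H^\sigma\to H^{\sigma+2s}$ is an isomorphism.

*Proof.* The map $\Phi$ is continuous and quadratic, hence analytic. By homogeneity it suffices to check bijectivity, and invertibility of $D\Phi$, over densities $\rho$ of mass one.

If $\Phi(h)=\rho$, then $a=b=1/Sh$ solves (S) for $(\mu,\mu)$. This proves (9). It also gives $h=a_\mu\rho$, so $\Phi$ is injective.

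Conversely, given $\rho$, the function $h=a_\mu\rho$ is continuous and positive, and $h=\rho/Sh$ by (S). If $h\in H^r$ with $0\le r\le\sigma$, then $1/Sh\in H^{r+2s}$, and so $h\in H^{\min(\sigma,\,r+2s)}$. Starting from $r=0$ we reach $h\in H^\sigma$. So $\Phi$ is surjective.

By (9), $K$ is a composition of three isomorphisms $H^\sigma\to H^\sigma\to H^{\sigma+2s}\to H^{\sigma+2s}$. By Rellich's theorem it is compact on $H^\sigma$. Since
$$
D\Phi(h)[h\varphi]=\rho\,(1+K)\varphi ,
$$
Lemma 1 shows that $D\Phi(h)$ is invertible. Hence $\Phi^{-1}$ is analytic. ∎

Lemma 1 also shows that $R$ restricts to an automorphism of $H^\sigma$. Products and inverses of analytic families are analytic, and $P$ is linear in $\rho$. Therefore, by (9),
$$
K\in\mathcal L(H^\sigma,H^{\sigma+2s}),\quad K^{-1}\in\mathcal L(H^{\sigma+2s},H^\sigma),\quad R\in\mathcal L(H^\sigma)\quad\text{are analytic in }\rho. \tag{10}
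$$

### Proof of Theorem B

**Part 1.** If $a_\mu\mu=h\mu_0$, then (S) gives $Sh=1/a_\mu$, so $\mu=\Phi(h)\mu_0$. Lemma 4 gives the converse inclusion. It also shows that $U_\sigma$ is the image of a hyperplane section of $H^\sigma_+$ under the analytic diffeomorphism $\Phi^{-1}$.

The tangent vectors at $\mu$ are the measures $u=\psi\mu_0$ of mass zero with $\psi\in H^\sigma$. They lie in $V_\mu$, and $u^\flat=\frac\varepsilon2KR(\psi/\rho)$ by (4). So $g$ is analytic by (10). It is positive definite by Lemma 2, and its flat map is compact because $K$ is compact on $H^\sigma$.

**Part 2.** We have $p,q\in H^\sigma$, so $Kp$ and $Kq$ lie in $H^{\sigma+2s}$. **Since $H^{\sigma+2s}$ is an algebra, $Kp\cdot Kq\in H^{\sigma+2s}=K(H^\sigma)$.** Thus Theorem A(2) applies with $m=\big(K^{-1}(Kp\cdot Kq)\big)\mu$, and (2) becomes (3).

Every term of the density $\zeta=dC_\mu(u,v)/d\mu$ lies in $H^\sigma$, so $C_\mu(u,v)$ is tangent to $\mathcal P^\sigma$. By (4), $\frac\varepsilon2KR\zeta=(1-P)\gamma_{u,v}$. Solving for $\zeta$ gives the last assertion.

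**Part 3.** Formula (3), with $p=R(\psi/\rho)$ and likewise for $q$, is built from the analytic operators (10) and from multiplication in $H^\sigma$ and $H^{\sigma+2s}$. So it is analytic, and it is visibly bilinear.

**Part 4.** The connection is torsion-free because $C$ is symmetric. It is metric by (1) and Part 2. For any torsion-free metric connection, the Koszul formula determines $g(\nabla_UV,w)$ for every constant field $w$. Since $g$ is positive definite, it determines $\nabla_UV$.

**Part 5.** The formulas for $\Phi$, $g$ and $C$ do not involve $\sigma$, which proves the first assertion.

Suppose (M$_\sigma$) holds for all $\sigma>d/2$. We have $\bigcap_\sigma H^\sigma=C^\infty$, and a curve in $C^\infty$ is smooth exactly when it is smooth in every $H^\sigma$. So $\Phi$, $\Phi^{-1}$, $g$ and $C$ restrict to maps that send smooth curves to smooth curves. This is the notion of smoothness [6] used in [8]. The statements about $\bigcap_\sigma\mathcal P^\sigma$ and $\bigcap_\sigma U_\sigma$ follow as in Part 1, and Part 4 holds there with the same proof.

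By (4),
$$
g_\mu(\xi\mu,\chi\mu)=\int(\Theta_\mu\xi)\,\chi\,d\mu,\qquad\Theta_\mu=\tfrac\varepsilon2KR .
$$
By (10) and $PKR=P$, the operator $\Theta_\mu$ is an automorphism of the Fréchet space of smooth functions of $\mu$-mean zero, and it depends smoothly on $\mu$. This is the definition of a regular metric in [1, Definition 1]. The connection of [1, Theorem 1] is the Levi-Civita connection of such a metric, so it equals $\nabla$ by uniqueness. ∎

## 5. Two consequences of the formula

This section is not needed for the proofs above.

**Corollary (no connection for the Gaussian kernel).** On $X=\mathbb R/\mathbb Z$ let $k(x,y)=\theta(x-y)/\theta(0)$, where $\theta(x)=\sum_{n\in\mathbb Z}e^{-\tau n^2}e^{2\pi inx}$ and $\tau>0$. At the uniform measure there is a direction $u$ with analytic density for which $\gamma_{u,u}$ is not represented. Hence $g$ has no Levi-Civita connection on the positive $H^\sigma$ or smooth probability densities, and the hypothesis (M$_\sigma$) cannot simply be dropped.

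*Proof.* Here $a_\mu$ is constant and $Jm=\theta*m$. Take $p=\sum_{n\ne0}e^{-|n|}e^{2\pi inx}$ and $u=((1-K^2)p)\mu$. The Fourier coefficients of $Kp$ are nonnegative. So for $n\ge1$, the coefficient of $(Kp)^2$ at $2n$ is at least $e^{-2\tau n^2-2n}$. If $(Kp)^2=Jm$, then $\hat m(2n)\ge e^{2\tau n^2-2n}\to\infty$, which is impossible for a finite measure. By Theorem A(2), $\gamma_{u,u}$ is not represented.

If a Levi-Civita connection existed, the Koszul formula would give $\int\big((\nabla_uu)^\flat-\gamma_{u,u}\big)\,dw=0$ for all smooth $w\in\mathcal M_0$. The continuous integrand would then be constant, so $\nabla_uu$ would represent $\gamma_{u,u}$. ∎

**The non-Hessian identity.** Put $r=R(dw/d\mu)$. Integrating (8) against $w$ gives, at every base measure,
$$
\Gamma(u,v;w)=\frac\varepsilon2\int\Big[(p\,K^2q+q\,K^2p)\,Kr-Kp\cdot Kq\,(r+K^2r)\Big]d\mu .
$$
This replaces the six-term operator formula of [8, Appendix B], in which the symmetry in $u,v$ is not visible.

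As a check, take the uniform measure on a torus with a translation-invariant cost. Let $u$ and $v$ have densities $\cos(2\pi n\cdot x)$ and $\cos(4\pi n\cdot x)$, $n\neq0$, with $K$-eigenvalues $\alpha$ and $\beta$. With $A=\varepsilon/\big(8(1-\alpha^2)^2(1-\beta^2)\big)$, the formula gives
$$
\Gamma(u,v;u)=A\,\alpha(1-\beta)(\alpha^2-\beta),\qquad \Gamma(u,u;v)=-A\,\alpha^2(1-\beta)^2 .
$$
Therefore
$$
\Gamma(u,v;u)-\Gamma(u,u;v)=\frac\varepsilon8\,\frac{\alpha(\alpha-\beta)}{(1-\alpha)^2(1+\alpha)(1+\beta)} .
$$
This is the identity by which [8, Proposition 5.5] shows that $g$ is not a Hessian metric.
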